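\documentclass[10pt,a4paper]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[textwidth=13.5cm,textheight=22cm]{geometry}
\usepackage{hyperref}

\theoremstyle{definition}
\newtheorem{teo}{Theorem}[subsection]
\newtheorem{teointro}{Theorem}
\newtheorem{prop}[teo]{Proposition}
\newtheorem{lemma}[teo]{Lemma}
\newtheorem{deff}[teo]{Definition}
\newtheorem{rem}[teo]{Remark}

\def\CC{\mathbb{C}}
\def\PP{\mathbb{P}}
\def\UU{\mathbb{U}}
\def\OO{\mathcal{O}}
\DeclareMathOperator{\Sing}{Sing}
\DeclareMathOperator{\codim}{codim}

\title{\bf A Direct Computation of the Unfoldings of Rational and Logarithmic Foliations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
A.~Molinuevo determined which first order deformations of a generic rational or logarithmic foliation on $\PP^n$ come from first order unfoldings. In the rational case all of them do. In the logarithmic case they are exactly the perturbations of the defining polynomials.

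We give a short proof of this classification from two textbook facts on polynomial rings and Stokes' theorem. It does not use Suwa's theorems on local unfoldings, the module of graded unfoldings, or any previous description of the tangent space of the space of foliations.

We then deduce Molinuevo's results on isolated singular points and on regularity.
\end{abstract}

\section{Introduction}

Let $\omega\in H^0(\Omega^1_{\PP^n}(e))$, with $n\geq 2$, be a nonzero form such that $\omega\wedge d\omega=0$. It defines a codimension one foliation on complex projective space. The first order deformations $\omega+\varepsilon\eta$ and the first order unfoldings $\omega+\varepsilon\eta+h\,d\varepsilon$ of this foliation form the vector spaces
\begin{align*}
D(\omega)&=\left\{\eta\in H^0(\Omega^1_{\PP^n}(e)):\ \omega\wedge d\eta+d\omega\wedge\eta=0\right\}\big/\,\CC\,\omega,\\
U(\omega)&=\left\{(h,\eta)\in H^0\big((\OO_{\PP^n}\oplus\Omega^1_{\PP^n})(e)\big):\ h\,d\omega=\omega\wedge(\eta-dh)\right\}\big/\,\CC\,(0,\omega).
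\end{align*}
Forgetting $h$ gives a map $\pi_2:U(\omega)\to D(\omega)$. Its kernel consists of the classes of the solutions $(h,0)$, that is, it is the space $K(\omega)$ of integrating factors. The problem is to find its image.

\[\star\]

We consider the forms
\[
\omega=f_1\cdots f_s\sum_{i=1}^s\lambda_i\frac{df_i}{f_i},\qquad \sum_{i=1}^s\lambda_i\deg f_i=0,
\]
called rational if $s=2$ and logarithmic if $s\geq3$. Write $D(\omega,\overline f)$ for the space of deformations obtained by moving the polynomials $f_i$. The main result of A.~Molinuevo in \cite{Mol16} is the following classification. The genericity conditions are recalled in Definition \ref{generic}, and the complete statements are Theorems \ref{rational} and \ref{logarithmic}.

\begin{teointro}\label{T1}
For a generic rational foliation $\omega$ there is an exact sequence
\[
0\to K(\omega)\to U(\omega)\xrightarrow{\pi_2}D(\omega)\to0 .
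\]
\end{teointro}

\begin{teointro}\label{T2}
For a generic logarithmic foliation $\omega$ the map $\pi_2$ is not surjective, and there is an exact sequence
\[
0\to K(\omega)\to U(\omega)\xrightarrow{\pi_2}D(\omega)\to D(\omega)/D(\omega,\overline f)\to0 .
\]
\end{teointro}

The proof in \cite{Mol16} describes the source and the target of $\pi_2$ and compares them. For $U(\omega)$ it takes two theorems of T.~Suwa on analytic germs, \cite{Suw83a,Suw83b}, and carries them to $\PP^n$ by means of a graded module $\UU(\omega)$ with a twisted product. For $D(\omega)$ it takes the computation of F.~Cukierman, J.~V.~Pereira and I.~Vainsencher \cite{CPV09} in the rational case, and the stability theorem of O.~Calvo-Andrade \cite{CA94} in the logarithmic case. The appendix of the arXiv version also proposes a local argument for Theorem \ref{T1}, but that argument lacks a global step, see Remark \ref{plane}.

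Our proof uses none of these results, and it never has to solve the equation defining $D(\omega)$. It has three steps.
\begin{enumerate}
\item The equation of an unfolding forces $h$ to vanish on the sets $\{f_i=f_j=0\}$. Hence every unfolding is obtained by moving the $f_i$ (Section \ref{sec-unf}).
\item If $s=2$, a deformation $\eta$ is closed modulo $df_1,df_2$. Contraction with the radial field reduces the search for a primitive to lower degrees, and this primitive is the required $h$ (Section \ref{sec-rat}).
\item If $s\geq3$, an integral over a small torus shows that moving the $\lambda_i$ does not give an unfolding (Section \ref{sec-log}).
\end{enumerate}

Several ingredients have precedents. The ideal found in the first step is Suwa's. Evaluating at points where $\omega=0$ and $d\omega\neq0$ is the idea behind the inclusion of the unfoldings ideal in the Kupka ideal, shown by C.~Massri, A.~Molinuevo and F.~Quallbrunn in \cite{MMQ18}. The second step is a relative Poincar\'e lemma in the spirit of B.~Malgrange \cite{Mal77}, and its closest precedent is \cite[Sections 2 and 3]{CPV09}. From there we take the use of a division lemma of de Rham--Saito type \cite{Sai76}, its proof by the vanishing of an $H^1$, and the induction on the degree. We ask only for a primitive modulo $df_1,df_2$. This removes their separation into cases and their bookkeeping of coefficients, and their description of $D(\omega)$ comes out as a consequence.

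The proof of Theorems \ref{T1} and \ref{T2} is complete at the end of Section \ref{sec-def}. In Sections \ref{sec-sing} and \ref{sec-reg} we also prove the other three theorems announced in \cite{Mol16}: the description of $\UU(\omega)$ by a linear complex (Theorem \ref{complex}), the count of isolated singular points (Theorem \ref{count}), and the criterion for regularity (Theorem \ref{regular}).

\section{Preliminaries}

In this section we fix notation, write the equations of unfoldings and deformations in logarithmic form, and extract what we need from genericity.

\subsection{Polynomial forms}

We work on $\CC^{n+1}$, with $S=\CC[x_0,\dots,x_n]$. The modules $\Omega^r_S$ of forms and $T_S$ of vector fields are graded by $\deg dx_j=1$ and $\deg\partial/\partial x_j=-1$, and $M(a)$ is the part of degree $a$ of a graded module $M$. The radial field $R=\sum x_j\,\partial/\partial x_j$ satisfies
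\begin{equation}\label{euler}
i_Rd\tau+d\,i_R\tau=a\,\tau\qquad\text{for }\tau\in\Omega^r_S(a).
\end{equation}
The sections of $\Omega^1_{\PP^n}(a)$ are the elements of $\Omega^1_S(a)$ killed by $i_R$. In particular $i_R\omega=0$ and $i_Rd\omega=e\,\omega$. We write $\Sing(\tau)$ for the zero set of a form $\tau$.

We use two standard consequences of the fact that $S$ is Cohen--Macaulay.
\begin{enumerate}
\item[(A)] Let $u,v\in S$. If the points where $du\wedge dv\neq0$ are dense in $\{u=v=0\}$, then every polynomial vanishing on $\{u=v=0\}$ lies in $(u,v)$. This is the unmixedness theorem \cite[Theorems 17.6 and 17.7]{Mat86} together with the Nullstellensatz.
\item[(B)] If $W\subset\CC^{n+1}$ is the complement of an algebraic set of codimension at least $3$, then $H^0(W,\OO_W)=S$ and $H^1(W,\OO_W)=0$ in the Zariski topology. See \cite[Theorem 3.8]{Har67}.
\end{enumerate}

\subsection{Rational and logarithmic foliations}

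Let $f_1,\dots,f_s$, with $s\geq2$, be homogeneous polynomials of degrees $d_i\geq1$, and let $e=\sum d_i$. Put
\[
P=f_1\cdots f_s,\qquad F_i=P/f_i,\qquad \Delta=\{P=0\},\qquad Z_{ij}=\{f_i=f_j=0\}.
\]
For $\mu$ in $\Lambda=\{\mu\in\CC^s:\sum\mu_id_i=0\}$, the form $\alpha_\mu=\sum\mu_i\,df_i/f_i$ is closed and killed by $i_R$. We fix $\lambda\in\Lambda$ and set
\[
\alpha=\alpha_\lambda,\qquad \omega=P\alpha=\sum_i\lambda_iF_i\,df_i .
\]
For $s=2$ we take $\lambda=(-d_2,d_1)$, so that $\omega=d_1f_1\,df_2-d_2f_2\,df_1$ and $d\omega=e\,df_1\wedge df_2$.

Since $d\omega=dP\wedge\alpha$, for any $h\in S$ and $\eta\in\Omega^1_S$ we have
\begin{align}
\omega\wedge(\eta-dh)-h\,d\omega&=P^2\,\alpha\wedge\big(\eta/P-d(h/P)\big),\label{unf}\\
\omega\wedge d\eta+d\omega\wedge\eta&=P^2\,\alpha\wedge d(\eta/P).\label{def}
\end{align}
This way of writing the deformation equation is also used in \cite{MS18}. Differentiating $\alpha\wedge(\eta/P-d(h/P))=0$ confirms that $\pi_2$ takes values in $D(\omega)$.

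Given $g=(g_1,\dots,g_s)\in S^s$, let $\eta_g$ be the coefficient of $\varepsilon$ when each $f_i$ is replaced by $f_i+\varepsilon g_i$ in $\omega$. By multilinearity, $\eta_g$ is the sum over $i$ of the forms obtained from $\omega$ by putting $g_i$ in place of $f_i$. Set $h_g=\sum\lambda_ig_iF_i$. Differentiating the product $P\alpha$ with respect to $\varepsilon$ gives
\begin{equation}\label{move}
\eta_g/P=\Big(\sum_i g_i/f_i\Big)\,\alpha+d(h_g/P).
\end{equation}
By eqs.~\eqref{unf} and \eqref{move}, $h_g\,d\omega=\omega\wedge(\eta_g-dh_g)$. If $g_i\in S(d_i)$ for all $i$, then eq.~\eqref{move} also gives $i_R\eta_g=0$, so $(h_g,\eta_g)$ is an unfolding. By eq.~\eqref{def}, each $P\alpha_\mu$ is a deformation. We thus have two subspaces of $D(\omega)$:
\[
D(\omega,\overline f)=\{\eta_g:\ g_i\in S(d_i)\}\big/\,\CC\,\omega,\qquad
D(\omega,\overline\lambda)=\{P\alpha_\mu:\ \mu\in\Lambda\}\big/\,\CC\,\omega .
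\]

\subsection{Genericity}

\begin{deff}\label{generic}
As in \cite{Mol16}, a rational form $\omega$ is \emph{generic} if $\codim\Sing(d\omega)\geq3$ and $\codim\Sing(\omega)\geq2$. A logarithmic form is \emph{generic} if $P$ defines a reduced normal crossing divisor in $\PP^n$ and the $\lambda_i$ are nonzero and pairwise distinct.
\end{deff}

The $\lambda_i$ are nonzero and distinct in the rational case too. Call a point of $Z_{ij}$ \emph{transversal} if at that point $df_i\wedge df_j\neq0$ and $f_k\neq0$ for all $k\neq i,j$.

\begin{lemma}\label{gen}
Let $\omega$ be a generic rational or logarithmic form.
\begin{enumerate}
\item[a)] The transversal points are dense in each $Z_{ij}$, $i\neq j$.
\item[b)] $\codim\Sing(\omega)\geq2$. Hence, if $\theta\in\Omega^1_S$ and $\omega\wedge\theta=0$, then $\theta\in S\,\omega$.
\end{enumerate}
\end{lemma}

\begin{proof}
The components of $Z_{ij}$ have codimension at most $2$. For $s=2$ none of them lies in $\Sing(df_1\wedge df_2)$, which gives a), and the bound in b) is a hypothesis.

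Suppose now that $\Delta$ has normal crossings. Near a nonzero point of $\Delta$ there are holomorphic coordinates in which $P$ is a unit times $y_1\cdots y_k$. Each $f_i$ is a unit times a product of some of these $y_l$, and each $y_l$ occurs in exactly one $f_i$. This gives a). Moreover $\alpha=\sum_{l\leq k}c_l\,dy_l/y_l+\gamma$, with $c_l\neq0$ and $\gamma$ holomorphic. So for $l\leq k$ the coefficient of $dy_l$ in $\omega$ is a unit times $P/y_l$, and the other coefficients are multiples of $P$. Locally, therefore,
\begin{equation}\label{local}
(\text{coefficients of }\omega)=(P/y_1,\dots,P/y_k).
\end{equation}
It follows that, in $\PP^n$, a component of $\Sing(\omega)$ that meets $\Delta$ lies in the singular locus of $\Delta$. A component that misses the hypersurface $\Delta$ is a point. This gives the bound in b).

Finally, $\omega\wedge\theta=0$ means that $\theta=u\,\omega$ for a rational function $u$. The poles of $u$ lie in $\Sing(\omega)$, so $u\in S$.
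\end{proof}

\section{Projective unfoldings}\label{sec-unf}

Throughout this section $\omega$ is a generic rational or logarithmic form. The two cases are treated together.

\subsection{The ideal of unfoldings}

Let $I(\omega)=\{h\in S:\ h\,d\omega\in\omega\wedge\Omega^1_S\}$. The following is the polynomial version of Suwa's results \cite{Suw83a,Suw83b}.

\begin{prop}\label{ideal}
$I(\omega)=(F_1,\dots,F_s)=\{h_g:\ g\in S^s\}$.
\end{prop}

\begin{proof}
The second equality holds because $\lambda_i\neq0$, and we have seen that $h_g\in I(\omega)$. Conversely, let $h\in I(\omega)$. At a transversal point of $Z_{ij}$ we have
\[
\omega=0,\qquad d\omega=(\lambda_j-\lambda_i)\frac{P}{f_if_j}\,df_i\wedge df_j\neq0 .
\]
Hence $h$ vanishes there and, by Lemma \ref{gen} a), on all of $Z_{ij}$.

We show by induction on $s$, using only property a), that a polynomial $h$ vanishing on all the $Z_{ij}$ lies in $(F_1,\dots,F_s)$. For $s=1$ this is the unit ideal. For $s>1$, the set $\{f_s=F_s=0\}$ is the union of the $Z_{is}$, and $df_s\wedge dF_s\neq0$ at their transversal points. By (A) we can write $h=uF_s+f_sh'$. For $i<j<s$, both $h$ and $F_s$ vanish on $Z_{ij}$, while $f_s\neq0$ at its transversal points. So $h'$ vanishes on $Z_{ij}$. The induction hypothesis for $f_1,\dots,f_{s-1}$ gives $f_sh'\in(F_1,\dots,F_{s-1})$.
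\end{proof}

\subsection{The space $U(\omega)$}

\begin{teo}\label{image}
Every element of $U(\omega)$ is the class of a pair $(h_g,\eta_g)$ with $g_i\in S(d_i)$. In particular, the image of $\pi_2$ is $D(\omega,\overline f)$.
\end{teo}

\begin{proof}
Let $(h,\eta)$ be an unfolding. Then $h\in I(\omega)(e)$, so $h=h_g$ with $g_i\in S(d_i)$. Subtracting the equations satisfied by $(h,\eta)$ and $(h_g,\eta_g)$ gives $\omega\wedge(\eta-\eta_g)=0$. By Lemma \ref{gen} b) and a comparison of degrees, $\eta-\eta_g\in\CC\,\omega$.
\end{proof}

\section{Deformations modulo unfoldings}\label{sec-def}

It remains to decide whether $\pi_2$ is surjective. We show that it is for $s=2$ and that it is not for $s\geq3$.

\subsection{Rational foliations}\label{sec-rat}

Let $\omega$ be a generic rational form and put $\Theta=df_1\wedge df_2$. Then $i_R\Theta=\omega$ and $d\omega=e\,\Theta$, and $\Sing(\Theta)$ has codimension at least $3$.

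\begin{lemma}\label{division}
If $\tau\in\Omega^3_S$ and $df_1\wedge\tau=df_2\wedge\tau=0$, then $\tau\in\Theta\wedge\Omega^1_S$.
\end{lemma}

\begin{proof}
On $W=\CC^{n+1}\setminus\Sing(\Theta)$ the forms $df_1,df_2$ are locally part of a basis of $\Omega^1_W$. So $\tau$ is a section of the last sheaf in the exact sequence
\[
0\to\OO_W^2\xrightarrow{(df_1,\,df_2)}\Omega^1_W\xrightarrow{\ \Theta\wedge\ }\Theta\wedge\Omega^1_W\to0 .
\]
By (B), $\tau$ lifts to $H^0(W,\Omega^1_W)=\Omega^1_S$.
\end{proof}

\begin{prop}\label{poincare}
If $\theta\in\Omega^1_S(a)$ and $\Theta\wedge d\theta=0$, then $\Theta\wedge\theta=\Theta\wedge dh$ for some $h\in S(a)$.
\end{prop}

\begin{proof}
We use induction on $a$. If $a\leq0$ then $\theta=0$. Let $a>0$. Lemma \ref{division} gives
\[
df_1\wedge d\theta=\Theta\wedge\theta_1,\qquad df_2\wedge d\theta=\Theta\wedge\theta_2,
\]
where we may take $\theta_1$ and $\theta_2$ homogeneous of degrees $a-d_2$ and $a-d_1$. The left sides are closed, so $\Theta\wedge d\theta_i=0$. By induction $\Theta\wedge\theta_i=\Theta\wedge dh_i$, with $h_i$ of the same degree as $\theta_i$. Now contract $\Theta\wedge d\theta=0$ with $R$ and use eq.~\eqref{euler}:
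\begin{align*}
0&=(d_1f_1\,df_2-d_2f_2\,df_1)\wedge d\theta+\Theta\wedge i_Rd\theta\\
&=\Theta\wedge\big(d_1f_1\,dh_2-d_2f_2\,dh_1+a\,\theta-d\,i_R\theta\big).
\end{align*}
Since $\Theta\wedge df_i=0$, we can take $h=(i_R\theta-d_1f_1h_2+d_2f_2h_1)/a$.
\end{proof}

\begin{teo}\label{rational}
Let $\omega$ be a generic rational form. Then the sequence
\[
0\to K(\omega)\to U(\omega)\xrightarrow{\pi_2}D(\omega)\to0
\]
is exact, and $D(\omega)=D(\omega,\overline f)$.
\end{teo}

\begin{proof}
Let $\eta$ be a deformation. Differentiating $\omega\wedge d\eta+d\omega\wedge\eta=0$ gives $d\omega\wedge d\eta=0$. By Proposition \ref{poincare} there is $h\in S(e)$ with $d\omega\wedge(\eta-dh)=0$. Contracting with $R$ we get
\[
e\,\omega\wedge(\eta-dh)-e\,h\,d\omega=0 .
\]
So $(h,\eta)$ is an unfolding and $\pi_2$ is surjective. The last assertion follows from Theorem \ref{image}.
\end{proof}

\begin{rem}\label{plane}
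The condition on $\Sing(d\omega)$ cannot be dropped. Let $f_1,f_2$ define smooth transversal conics in $\PP^2$. The conclusions of Lemma \ref{gen} hold, and hence so does Theorem \ref{image}. The image of $\pi_2$ therefore has dimension at most $12$. But every form on $\PP^2$ is integrable, so $\dim D(\omega)=h^0(\Omega^1_{\PP^2}(4))-1=14$. The argument in the appendix of the arXiv version of \cite{Mol16} does not use this condition, and it constructs $h$ only near a point of $\CC^{n+1}\setminus\Sing(d\omega)$. In our proof the passage from local to global is Lemma \ref{division}.
\end{rem}

\subsection{Logarithmic foliations}\label{sec-log}

\begin{teo}\label{logarithmic}
Let $\omega$ be a generic logarithmic form. Then the sequence
\[
0\to K(\omega)\to U(\omega)\xrightarrow{\pi_2}D(\omega)\to D(\omega)/D(\omega,\overline f)\to0
\]
is exact. The space $D(\omega,\overline\lambda)$ has dimension $s-2\geq1$ and meets $D(\omega,\overline f)$ only in $0$. In particular $\pi_2$ is not surjective.
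\end{teo}

\begin{proof}
Exactness follows from Theorem \ref{image}. As $\dim\Lambda=s-1$, it remains to show that $\mu\in\CC\lambda$ whenever the class of $P\alpha_\mu$ is in the image of $\pi_2$. In that case eq.~\eqref{unf} gives, for some $h$,
\[
\alpha\wedge\alpha_\mu=\alpha\wedge d(h/P)=-d\big((h/P)\,\alpha\big).
\]
At a transversal point of $Z_{ij}$, complete $f_i,f_j$ to local coordinates centered there. Let $T$ be the small torus on which $|f_i|=|f_j|=\delta$ and the other coordinates vanish. It does not meet $\Delta$, and the forms $df_k/f_k$ with $k\neq i,j$ are exact near the point. By Stokes' theorem,
\[
0=\int_T\alpha\wedge\alpha_\mu=(2\pi\sqrt{-1})^2\,(\lambda_i\mu_j-\lambda_j\mu_i).
\]
This holds for all $i\neq j$, so $\mu\in\CC\lambda$.
\end{proof}

\begin{rem}
By Theorem \ref{logarithmic}, the cokernel of $\pi_2$ is isomorphic to
\[
D(\omega,\overline\lambda)\oplus D_+(\omega),\qquad\text{where}\quad D_+(\omega)=D(\omega)\big/\big(D(\omega,\overline f)\oplus D(\omega,\overline\lambda)\big).
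\]
This is the form in which the complete statement in \cite{Mol16} is written. There $D_+(\omega)$ denotes the quotient of $D(\omega)$ by the tangent space of the reduced space of foliations, and $\omega$ is restricted to a further, unspecified, open set on which that tangent space is $D(\omega,\overline f)\oplus D(\omega,\overline\lambda)$. The two definitions agree on that set, and our statement does not need the restriction. For $n\geq3$ and general $\omega$ one has in fact $D_+(\omega)=0$, see \cite{CGM19}. We do not use this.
\end{rem}

\section{The singular set}\label{sec-sing}

We turn to the remaining results of \cite{Mol16}. In Section \ref{sec-graded} we describe the graded module in which they are stated, and in Section \ref{sec-count} we compute its Hilbert polynomial. Let $J(\omega)=\{i_X\omega:X\in T_S\}$ be the ideal of coefficients of $\omega$.

\subsection{Graded unfoldings}\label{sec-graded}

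In this subsection $\omega\in H^0(\Omega^1_{\PP^n}(e))$ is any nonzero integrable form.

\begin{deff}
For $a\geq1$, let
\[
\UU(\omega)(a)=\left\{(h,\eta)\in(S\times\Omega^1_S)(a):\ a\,h\,d\omega=e\,\omega\wedge(\eta-dh)\right\}\big/\,S(a-e)\,(0,\omega).
\]
The sum $\UU(\omega)$ of these spaces is an $S$-module, with $u\in S(b)$ acting by
\[
u\cdot(h,\eta)=\Big(uh,\ \tfrac{a+b}{a}\,u\,(\eta-dh)+d(uh)\Big).
\]
The \emph{trivial} pairs of degree $a$ are $\big(i_X\omega,\ \frac ae\,i_Xd\omega+d\,i_X\omega\big)$, for $X\in T_S(a-e)$. The quotient of $\UU(\omega)$ by the trivial pairs is $\overline\UU(\omega)$.
\end{deff}

Let $\mathcal Z^1$ and $H^1$ be the cycles and the homology at the middle term of the complex
\[
T_S\xrightarrow{\ X\mapsto i_Xd\omega\ }\Omega^1_S\xrightarrow{\ d\omega\wedge\ }\Omega^3_S .
\]

\begin{teo}\label{complex}
There are isomorphisms of graded modules $\UU(\omega)\simeq\mathcal Z^1/S\,\omega$ and $\overline\UU(\omega)\simeq H^1$. If $\codim\Sing(\omega)\geq2$, then also $\overline\UU(\omega)\simeq I(\omega)/J(\omega)$.
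\end{teo}

\begin{proof}
Replace the unknown $\eta$ by $\theta=(\eta-dh)/a$. The action of $S$ becomes ordinary multiplication of $(h,\theta)$, the trivial pairs become $(i_X\omega,\frac1e\,i_Xd\omega)$, and the equation becomes
\begin{equation}\label{linear}
h\,d\omega=e\,\omega\wedge\theta .
\end{equation}
Contracting it with $R$ gives $h=-i_R\theta$, so $\theta$ determines the pair. Eq.~\eqref{linear} implies $d\omega\wedge\theta=0$: if $h\neq0$ multiply it by $\theta$, and if $h=0$ note that $\theta$ is proportional to $\omega$. Conversely, contracting $d\omega\wedge\theta=0$ with $R$ gives eq.~\eqref{linear} with $h=-i_R\theta$. So $(h,\theta)\mapsto\theta$ induces the first two isomorphisms.

The ideal $I(\omega)$ is homogeneous and, for degree reasons, contains no nonzero constant. So $(h,\theta)\mapsto h$ sends $\UU(\omega)$ onto $I(\omega)$ and the trivial pairs onto $J(\omega)$. If $\codim\Sing(\omega)\geq2$ it is injective, since $h=0$ then forces $\theta\in S\,\omega$.
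\end{proof}

The relation $h=-i_R\theta$ says that $i_R\eta=0$. Thus $\UU(\omega)(e)=U(\omega)$, and $\overline\UU(\omega)(e)$ is the quotient $\overline U(\omega)$ of $U(\omega)$ by the pairs $(i_X\omega,L_X\omega)$ with $X$ linear. This quotient is the space of unfoldings up to isomorphism.

\subsection{Counting isolated points}\label{sec-count}

The decomposition of $\Sing(\omega)$ below is due to F.~Cukierman, M.~Soares and I.~Vainsencher \cite{CSV06}. The count in \cite{Mol16} rests on their theorem, and we make its transversality hypothesis explicit.

\begin{teo}\label{count}
Let $\omega$ be a generic rational or logarithmic form such that the hypersurfaces $\{f_i=0\}\subset\PP^n$ are smooth and cross normally. Then $\Sing(\omega)\subset\PP^n$ is the disjoint union of $Z=\bigcup Z_{ij}$ and a finite scheme $Q$. The Hilbert polynomial of $\overline\UU(\omega)$ is constant, equal to the number of points of $Q$ counted with multiplicity.
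\end{teo}

\begin{proof}
The singular locus of $\Delta$ is $Z$, so the proof of Lemma \ref{gen} gives the decomposition, with $Q=\Sing(\omega)\setminus\Delta$. At a point of $\Delta$ we can take as $y_1,\dots,y_k$ the $f_i$ that vanish there. The $P/y_l$ are then the corresponding $F_i$, and the other $F_j$ are locally multiples of $P$. By eq.~\eqref{local} and Proposition \ref{ideal}, $J(\omega)$ and $I(\omega)$ agree near $\Delta$. Outside $\Delta$ the ideal $I(\omega)$ is the unit ideal. So the sheaf associated to $\overline\UU(\omega)\simeq I(\omega)/J(\omega)$ is $\OO_Q$.
\end{proof}

\begin{rem}
For rational forms, Definition \ref{generic} alone is not enough here. With $f_1=x_0$ and $f_2=x_1^2+x_2^2+x_3^2$ in $\PP^4$, the form $\omega$ is generic and vanishes on the line $x_1=x_2=x_3=0$. This line is not contained in $Z$, so the Hilbert polynomial of $I(\omega)/J(\omega)$ is not constant.
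\end{rem}

\section{Regularity}\label{sec-reg}

Here $\omega$ is again any generic rational or logarithmic form, and we write $I=I(\omega)$ and $J=J(\omega)$. We first express regularity in terms of $I/J$, and then show that this module vanishes as soon as its part of degree $e$ does.

\subsection{The complex of Camacho and Lins Neto}

\begin{deff}[\cite{CLN82}]
Put $\omega\vartriangle\theta=\omega\wedge d\theta+d\omega\wedge\theta$. The form $\omega$ is \emph{regular} if the complex
\begin{equation}\label{cln}
T_S(a-e)\xrightarrow{\ X\mapsto L_X\omega\ }\Omega^1_S(a)\xrightarrow{\ \omega\vartriangle\ }\Omega^3_S(a+e)
\end{equation}
is exact for all $a<e$.
\end{deff}

\begin{prop}\label{homology}
For $a<e$, contraction with $R$ identifies the homology of \eqref{cln} with $(I/J)(a)$.
\end{prop}

\begin{proof}
Let $\theta\in\Omega^1_S(a)$ satisfy $\omega\vartriangle\theta=0$, and put $u=i_R\theta$. Contracting with $R$ gives
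\[
u\,d\omega+\omega\wedge\big((e-a)\,\theta+du\big)=0 .
\]
So $u\in I$. If $u=0$ then $\theta\in S\,\omega$, and $\theta=0$ because $a<e$. Every element of $I(a)$ is some $h_g$ with $g_i\in S(d_i+a-e)$, and eqs.~\eqref{def} and \eqref{move} give $\omega\vartriangle\eta_g=0$ and $i_R\eta_g=(a-e)h_g$. Hence $i_R$ maps the cycles bijectively onto $I(a)$. It maps the boundaries onto $J(a)$, because $i_RL_X\omega=(a-e)\,i_X\omega$.
\end{proof}

\subsection{Regularity and unfoldings}

We need one more standard fact. If the maximal minors of a $p\times q$ matrix over $S$, with $p\leq q$, have a common zero, then their zero set has codimension at most $q-p+1$, see \cite[Theorem 13.10]{Mat86}. The equivalence of a) and b) below is extended to other foliations in \cite{MQ17}.

\begin{teo}\label{regular}
For a generic rational or logarithmic form $\omega$ the following are equivalent:
\[
\text{a) $\omega$ is regular};\qquad \text{b) } I=J;\qquad \text{c) }\overline U(\omega)=0 .
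\]
\end{teo}

\begin{proof}
The ideal $I=(F_1,\dots,F_s)$ is generated in degrees less than $e$. So a) and b) are equivalent by Proposition \ref{homology}. Since $\overline U(\omega)\simeq(I/J)(e)$, b) implies c).

Assume c). Then $I/J$ vanishes in all degrees $\geq e$, so its support is contained in the origin of $\CC^{n+1}$. Consider the surjection $S^s\to I$ given by $(u_i)\mapsto\sum u_iF_i$. The $f_i$ are pairwise coprime by Lemma \ref{gen} a), so $\sum u_iF_i=0$ forces $f_i\mid u_i$. The kernel is therefore generated by the $(s-1)$-dimensional space of vectors
\[
w_c=(c_1f_1,\dots,c_sf_s),\qquad c\in\CC^s,\quad \textstyle\sum c_i=0 .
\]
The generators of $J$ are the images of the $n+1$ vectors $v_j=(\lambda_i\,\partial f_i/\partial x_j)_i$. By Euler's formula $\sum x_jv_j=w_c$ with $c=(\lambda_id_i)_i\neq0$, so one generator of the kernel is redundant. Thus $I/J$ is the cokernel of an $s\times(n+s-1)$ matrix. Its support is the zero set of the maximal minors, which is empty or has codimension at most $n$. The origin has codimension $n+1$, so the support is empty and $I=J$.
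\end{proof}

\end{document}
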